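\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,thmtools,mathtools}
\usepackage{xcolor,enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}
\setlist[enumerate]{label=(\arabic*)}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\newtheorem{problem}{Problem}
\crefname{problem}{Problem}{Problems}

\newcommand{\defDSproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.9\columnwidth}
\textsc{#1}\\ \textbf{Preprocess:} #2\\ \textbf{Query:} #3\end{minipage}}\par\vspace{2mm}}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\fp}{\mathsf{fp}}

\title{Advanced Counting Queries in Compact Space and Optimal Time}
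\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ over the alphabet $[0\dd\sigma)$, and let $\Occ_T(P)$ be the set of occurrences in $T$ of a pattern $P$ of length $m$. An \emph{advanced counting query} asks for an integer $\phi_T(P)\in[0\dd|\Occ_T(P)|]$ that is computed from $\Occ_T(P)$ and cannot increase when $P$ is extended to the right. Pissis and Thankachan [arXiv, 2026] answer such queries either in $\cO(m)$ time with $\cO(n\log\sigma+n(\log\log n)^2)$ bits, or in $\cO(m\log_\sigma^\epsilon n)$ time with $\cO(n\log\sigma)$ bits.

We achieve $\cO(n\log\sigma)$ bits and $\cO(m)$ time \emph{simultaneously} for every such function that can be computed in linear time from the sorted list of occurrences. This covers counting non-overlapping, consecutive, and property-restricted occurrences. More generally, if computing $\phi_T(P)$ from that list takes time $\lambda$ per occurrence, then for every $\tau\in[1,\lambda]$ we obtain $\cO(\tau m)$ time with $\cO(n\log\sigma+n\log^2(\lambda/\tau))$ bits. We prove that this entire trade-off is optimal among solutions that use the procedure for $\phi_T$ as a black box. The formal problem of Pissis and Thankachan has $\lambda=\log\log n$, so its black-box space complexity for $\cO(m)$-time queries is $\Theta(n\log\sigma+n(\log\log\log n)^2)$ bits.
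\end{abstract}

\section{Introduction}

A \emph{text index} represents a text $T=T[1\dd n]$ over $[0\dd\sigma)$ so that questions about the set $\Occ_T(P)$ of starting positions of a pattern $P=P[1\dd m]$ can be answered without scanning $T$. The suffix tree~\cite{Wei73} returns $|\Occ_T(P)|$ in $\cO(m)$ time, but it takes $\Theta(n\log n)$ bits, whereas $T$ fits in $n\lceil\log\sigma\rceil$ bits. Compressed indexes~\cite{FM05,GV05} close this gap for plain counting, where $\cO(n\log\sigma)$ bits suffice for $\cO(m)$ time~\cite{BN14}. Listing the occurrences is harder. In the same space, the compressed suffix array spends $\cO(\log_\sigma^\epsilon n)$ time on each of them, for any constant $\epsilon>0$~\cite{GV05}, and constant-time suffix array access is provably impossible on binary texts~\cite{KK26a}.

This matters for \emph{advanced counting queries}, whose answers depend on where the occurrences are. The standard example is the maximum number of pairwise non-overlapping occurrences of $P$, for which $\cO(m)$ time with $\cO(n\log n)$ bits is classical~\cite{AP96,BLOP02}. Bals et al.~\cite{BCLPV26} obtained $\cO(n\log\sigma)$ bits with $\cO(m\log n\log_\sigma^\epsilon n)$ time, by tabulating the answers for frequent patterns and listing the occurrences of the others. Pissis and Thankachan~\cite{PT26} then treated a whole class of monotone counting functions and gave the best bounds known so far: $\cO(n\log\sigma+n(\log\log n)^2)$ bits with $\cO(m)$ time, or $\cO(n\log\sigma)$ bits with $\cO(m\log_\sigma^\epsilon n)$ time. On small alphabets, each of these is optimal in only one of the two resources.

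\begin{center}
\fcolorbox{gray!50}{gray!15}{\begin{minipage}{0.9\linewidth}\centering
\emph{Do $\cO(n\log\sigma)$ bits and $\cO(m)$ time suffice for advanced counting queries,\\ as they do for plain counting?}
\end{minipage}}
\end{center}

\subsection{Our Contributions}

The answer depends on how expensive the counting function is to evaluate, so we make this cost a parameter $\lambda\in[1,n]$.

\begin{problem}\label{prob:main}
Build an index for $T\in[0\dd\sigma)^n$ that returns $\phi_T(P)$ for any query pattern $P=P[1\dd m]$, under the following assumptions.
\begin{description}
\item[1. Computing $\phi_T$:] $\phi_T(P)$ is an integer in $[0\dd|\Occ_T(P)|]$. A procedure, called the \emph{evaluator}, computes it in $\cO(m+\lambda|\Occ_T(P)|)$ time from $P$ and the sorted list $\Occ_T(P)$.
\item[2. Monotonicity:] $\phi_T(P)\le\phi_T(Q)$ for every non-empty prefix $Q$ of $P$.
\end{description}
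\end{problem}

Sorting costs $\cO(\log\log n)$ time per element~\cite{Han04}, so the problem stated in~\cite{PT26} is the case $\lambda=\log\log n$. That factor is there to pay for sorting. In our formulation the index does the sorting, and all the applications in~\cite{PT26} have $\lambda=1$.

\begin{theorem}[Main Result]\label{thm:main}
For every $\tau\in[1,\lambda]$, \Cref{prob:main} has a data structure of $\cO(n\log\sigma+n\log^2(\lambda/\tau))$ bits with $\cO(\tau m)$ query time. In particular, we obtain:
\begin{enumerate}
\item for $\lambda=\cO(1)$, $\cO(n\log\sigma)$ bits and $\cO(m)$ time;
\item for $\lambda=\log\log n$, $\cO(n\log\sigma+n(\log\log\log n)^2)$ bits and $\cO(m)$ time;
\item for $\lambda=\log\log n$, $\cO(n\log\sigma)$ bits and $\cO(m\log\log n)$ time.
\end{enumerate}
\end{theorem}

Items (2) and (3) improve the two trade-offs of~\cite{PT26} under the same hypotheses. (If $\sigma$ is so large that $\log_\sigma^\epsilon n=\cO(\log\log n)$, then item (2) already uses $\cO(n\log\sigma)$ bits.) It is natural to ask whether the bounds of item (1) extend to $\lambda=\log\log n$. We show that no method relying only on Conditions 1 and 2 can achieve this. Call a solution \emph{black-box} if its query algorithm learns about $\phi_T$ only by reading the index and calling the evaluator; the model is defined in \Cref{sec:lower}.

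\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\tau>0$ satisfy $1\le\lambda/\tau\le n$. Every black-box solution to \Cref{prob:main} with query cost $\cO(\tau m)$ uses $\Omega(n\log\sigma+n\log^2(\lambda/\tau))$ bits in the worst case.
\end{theorem}

Thus \Cref{thm:main} is tight for all $\sigma$, $\lambda$, and $\tau$. The lower bound concerns general frameworks, such as ours and that of~\cite{PT26}. It does not assert that any particular counting function is hard.

\paragraph{Applications.} Item (1) gives $\cO(n\log\sigma)$ bits and $\cO(m)$ time for each of the following problems. For all three, the best previous bounds were the two trade-offs of~\cite{PT26}.
\begin{description}
\item[Non-Overlapping Occurrences:] Find the size of a largest set of pairwise non-overlapping occurrences of $P$~\cite{AP96,BLOP02,BCLPV26}.
\item[Consecutive Occurrences:] Count the pairs of neighboring occurrences of $P$ at distance at most $\beta$~\cite{NT16,BCLPV26}. We also allow a lower limit on the distance.
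\item[Property-Restricted Occurrences:] Count the occurrences of $P$ that lie inside one of a given collection of intervals~\cite{ACIKZ08,BKLPR20}.
\end{description}

\paragraph{Our Techniques.} From Bals et al.~\cite{BCLPV26} we take the division into patterns whose answers are stored and patterns whose occurrences are listed. From Pissis and Thankachan~\cite{PT26} we take the idea of storing answers as monotone sequences along paths of the suffix trie. Both works divide the patterns according to the ratio of length to frequency. To stay within $\cO(n)$ bits of answers, such a division would require us to list $\Theta(m)$ occurrences of an arbitrary pattern in $\cO(m)$ time.

Our division also depends on the prefixes of the pattern. Let $g$ be the number of letters of $P$ that follow its shortest prefix $Q$ with at most $|Q|$ occurrences. The answers for all patterns with more than $g$ occurrences turn out to fit in $\cO(n)$ bits. For any other pattern, each occurrence offers a window of about $g$ text positions, and a sample anywhere in that window lets us detect it. Samples can therefore be about $g$ positions apart, and each may use $\cO(g\log\sigma)$ bits. When $g\ll\log_\sigma n$, this is too little to store the position of the sample. It is enough, however, to recover the position in $\cO((\log_\sigma n)/g)$ time by inverting a permutation. There are at most $g$ occurrences, so the total is $\cO(\log_\sigma n)$ for every $g$. No window lies strictly inside another, which lets one set of samples serve all values of $g$.

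The inversion method is due to Hellman~\cite{Hel80} and Munro et al.~\cite{MRRR12}. Function inversion has been applied to text indexing before, with different time and space targets~\cite{CK19,BBM26}. That it is easier to go from a text position to its rank than back is also the theme of recent work on inverse suffix arrays~\cite{Tha26,KK26b}, although we do not need those structures.

\paragraph{Paper Organization.} \Cref{sec:prel} lists the known results that we use, and \Cref{sec:toolbox} develops four small tools. \Cref{sec:locate} shows how to list occurrences. \Cref{sec:upper} shows how to store the remaining answers and proves \Cref{thm:main}. \Cref{sec:lower} proves \Cref{thm:lower}, and \Cref{sec:apps} gives the applications.

\section{Preliminaries}\label{sec:prel}

We work in the word RAM with $\Theta(\log n)$-bit words, and logarithms are binary unless a base is shown. We assume that $n$ is sufficiently large and that $2\le\sigma\le n$; a larger alphabet whose letters fit in a word is first renamed with a static dictionary of $\cO(n)$ words. Put
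\[
w\coloneqq\lceil\log_\sigma n\rceil\qquad\text{and}\qquad M\coloneqq\lceil\log n\rceil^4 .
\]
Then $\log n\le w\log\sigma\le2\log n$, and $w$ letters fit in $\cO(1)$ words. Our queries are deterministic, have worst-case time bounds, and use $\cO(m)$ words of temporary memory. As in~\cite{PT26}, we do not optimize construction time, and any data private to the evaluator is accounted for separately.

A \emph{substring} is a non-empty string that occurs in $T$, and $\occ(X)\coloneqq|\Occ_T(X)|$. The suffix array $\SA_T$ lists the starting positions of the suffixes of $T$ in lexicographic order. The ranks of the suffixes that start with $X$ form an interval, the \emph{suffix range} of $X$. Symmetrically, we rank the prefixes of $T$ by the lexicographic order of their reversals. The ranks of the prefixes that end with $X$ form the \emph{prefix range} of $X$. Both ranges have size $\occ(X)$.

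\begin{lemma}[\cite{BN14}; see also~\cite{BCKM20}]\label{lem:search}
With $\cO(n\log\sigma)$ bits, we can decide in $\cO(m)$ time whether $P$ occurs in $T$. If it does, we obtain in the same time the suffix ranges of all suffixes of $P$ and the prefix ranges of all prefixes of $P$. In particular, we obtain $\occ(P[1\dd\ell])$ for all $\ell\in[1\dd m]$.
\end{lemma}

These ranges are the ones visited by backward search, at constant time per letter, on $T$ and on its reversal. We also use the following standard structures.

\begin{lemma}\label{lem:known}
The following data structures exist, where keys and array entries have $\cO(\log n)$ bits.
\begin{enumerate}[label=(\alph*)]
\item\label{it:csa} An $\cO(n\log\sigma)$-bit structure that returns any entry of $\SA_T$ in $\cO(\sqrt w)$ time~\cite{GV05}.
\item\label{it:ef} An $\cO(N\log(n/N)+N)$-bit Elias--Fano encoding of a monotone sequence of $N\le n$ integers from $[0\dd n]$, with $\cO(1)$-time access~\cite{Eli74,Fan71}.
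\item\label{it:mph} An $\cO(N+\log n)$-bit representation of some bijection from a given set of $N$ keys to $[1\dd N]$, with $\cO(1)$-time evaluation~\cite{HT01}.
\item\label{it:sorted} An $\cO(N)$-word structure for an array of $N$ entries that reports any subarray of length $k\ge1$, in sorted order, in $\cO(k)$ time~\cite{BFGL09}.
\item\label{it:fusion} A linear-space dynamic set of $\log^{\cO(1)}n$ keys with $\cO(1)$-time insertion, deletion, membership, and minimum~\cite{PT14}.
\end{enumerate}
\end{lemma}

All bit vectors support rank and select in $\cO(1)$ time within linear space~\cite{Jac89,Cla96}. Hence bit strings $C_1,\ldots,C_N$ can be stored in $\cO(N+\sum_t|C_t|)$ bits so that any $C_t$ is found in $\cO(1)$ time: we keep their concatenation and the bit vector $10^{|C_1|}\cdots10^{|C_N|}$. We call this a \emph{variable-length array}.

\section{Our Toolbox}\label{sec:toolbox}

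\subsection{Monotone Sequences}

Let $f(x)\coloneqq\log(1+\sqrt x)$ for $x\ge0$. This function is increasing, and $f(x+y)\le f(x)+f(y)$ because $1+\sqrt{x+y}\le(1+\sqrt x)(1+\sqrt y)$. For $\rho\ge1$ we have
\begin{equation}\label{eq:sum}
\sum_{d\ge0}f(\rho/2^d)=\cO(1+\log^2\rho).
\end{equation}
Indeed, each term with $d\le\log\rho$ is at most $1+\log\rho$, and the other terms sum to $\cO(1)$ since $f(x)\le2\sqrt x$.

\begin{lemma}\label{lem:code}
A non-increasing sequence of $L\ge1$ integers from $[0\dd R)$, with $L,R\le2n$, has a code of at most $6R\,f(L/R)$ bits. Given the code and $R$, the $t$-th element is found in $\cO(t)$ time.
\end{lemma}
\begin{proof}
Split the sequence into its $z\le\min\{L,R\}$ maximal runs of equal values. For each run, write its length and the amount by which its value is smaller than that of the previous run (smaller than $R$, for the first run). We use the Elias $\gamma$-code~\cite{Eli75}, which takes at most $1+2\log x$ bits for an integer $x\ge1$ and is decoded in $\cO(1)$ time. The lengths sum to $L$ and the decrements to at most $R$. By concavity of the logarithm, the number of bits is at most
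\[
2z+2z\log\frac Lz+2z\log\frac Rz
=2z+4z\log\frac{\sqrt{LR}}z
\le6z\log\Bigl(1+\frac{\sqrt{LR}}z\Bigr)
\le6R\,f(L/R).
\]
The first inequality uses $z\le\sqrt{LR}$. The second uses $z\le R$ and the fact that $z\log(1+c/z)$ increases with $z$ for $c>0$. The $t$-th element lies in one of the first $t$ runs, which we decode in order.
\end{proof}

\subsection{Fingerprints}

We use Karp--Rabin fingerprints~\cite{KR87} in the following standard form.

\begin{lemma}\label{lem:fp}
There is a map $\fp$ from strings to $\cO(\log n)$-bit integers under which distinct substrings of the same length $\ell\le M$ have distinct images. With $\cO(n\log\sigma)$ bits, we can compute $\fp$ of any fragment of $T$ of length at most $M$ in $\cO(1)$ time. The same holds for the fragments of a pattern of length $m\le M$, after $\cO(m)$-time preprocessing.
\end{lemma}
\begin{proof}
Read $X$ as an integer in base $\xi\coloneqq2^{\lceil\log\sigma\rceil}$, and let $\fp(X)$ be its residue modulo a prime $p$. At most $n^2M$ pairs of substrings must be distinguished, and the difference of each pair has at most $M\log\xi$ prime divisors. Hence some prime $p=n^{\cO(1)}$ distinguishes all pairs. Store $T$ in packed form, the values $\fp(T[1\dd i])$ for all multiples $i$ of $w$, and $\xi^\ell\bmod p$ for $\ell\le M$. The fingerprint of any prefix of $T$ is obtained in $\cO(1)$ time from a stored value and fewer than $w$ letters. Finally, $\fp(T[i\dd j])\equiv\fp(T[1\dd j])-\xi^{j-i+1}\fp(T[1\dd i-1])\pmod p$. For a pattern, we compute the fingerprints of all its prefixes.
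\end{proof}

\subsection{Inverting a Naming Function}

The next lemma combines perfect hashing with the cycle shortcuts of~\cite{Hel80,MRRR12}.

\begin{lemma}\label{lem:invert}
Let $\nu(1),\ldots,\nu(N)$ be distinct $\cO(\log n)$-bit keys, where $N\le n$, and suppose that $\nu(x)$ can be computed from $x$ in $\cO(1)$ time. For any integer $t\ge1$, we can recover $x$ from $\nu(x)$ in $\cO(t)$ time using $\cO(N+(1+N/t)\log n)$ additional bits.
\end{lemma}
\begin{proof}
Let $H$ be the bijection of \Cref{lem:known}\ref{it:mph} for the keys. Then $\psi\coloneqq H\circ\nu$ is a permutation of $[1\dd N]$ that can be evaluated in $\cO(1)$ time. On each cycle of $\psi$ of length $L>t$, mark $\lceil L/t\rceil\le2L/t$ elements so that consecutive marks are at most $t$ steps apart. Record the marks in a bit vector, and store with each mark the preceding mark on its cycle. This takes the stated space.

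Given $\nu(x)$, compute $v=H(\nu(x))=\psi(x)$. Starting at $v$, apply $\psi$ until we are at a mark or at an element whose image is $v$. This takes at most $t$ steps, and in the second case we have found $x$. In the first case, jump to the preceding mark. It lies strictly before $v$, by at most $t$ steps, so at most $t$ further applications of $\psi$ find $x$.
\end{proof}

\subsection{Rare and Locatable Substrings}

A substring $X$ is \emph{rare} if $\occ(X)\le|X|$. It is \emph{locatable} if it has a rare prefix $Q$ with
\[
|X|-|Q|\ge\min\{w,\occ(X)\}.
\]
It suffices to test the shortest rare prefix. Hence \Cref{lem:search} tells us, in $\cO(m)$ total time, which prefixes of a substring $P$ are rare and which are locatable.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item A substring that contains a rare substring is rare. A substring that contains a locatable substring is locatable.
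\item Let $X$ be locatable, and let $h$ and $e$ be the lengths of its shortest rare prefix and its shortest locatable prefix. Then $1\le e-h\le w$. If $e-h<w$, then $\occ(X[1\dd e])\le e-h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $X'=UXV$ be a substring. Then $\occ(X')\le\occ(X)$ and $|X'|\ge|X|$, which gives the first statement. If $Q$ witnesses that $X$ is locatable, then $UQ$ is a rare prefix of $X'$, and $|X'|-|UQ|\ge|X|-|Q|\ge\min\{w,\occ(X')\}$.

For (2), the definition gives $e-h\ge\min\{w,\occ(X[1\dd e])\}\ge1$, which also implies the last statement. If $e-h>w$, then $X[1\dd h+w]$ would be a shorter locatable prefix.
\end{proof}

\section{An $\cO(n\log\sigma)$-bit Index for Locatable Patterns}\label{sec:locate}

This section proves the following result, which does not involve $\phi_T$.

\begin{theorem}\label{thm:locate}
There is an $\cO(n\log\sigma)$-bit data structure that, given a locatable substring $P$ of length $m$, returns $\Occ_T(P)$ in sorted order in $\cO(m+w)$ time.
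\end{theorem}

We keep the structures of \Cref{lem:search}, \Cref{lem:known}\ref{it:csa}, and \Cref{lem:fp}. The main case is $m\le M$; longer patterns are treated in \Cref{sec:long}.

\subsection{Choosing the Samples}

For $i\in[1\dd n]$, let $a_i$ be the smallest $y$ such that $T[i\dd y]$ is rare, and let $b_i$ be the smallest $y$ such that $T[i\dd y]$ is locatable. Either value is $\infty$ if no such $y$ exists. By \Cref{lem:closure}(1),
\begin{equation}\label{eq:mono}
a_1\le a_2\le\cdots\le a_n\qquad\text{and}\qquad b_1\le b_2\le\cdots\le b_n .
\end{equation}
The \emph{window} of $i$ is $W_i\coloneqq\{y\in[1\dd n]:a_i\le y\le b_i\}$. We call $i$ \emph{active} if $b_i-i+1\le M$ and $b_i-a_i\ge\sqrt w$.

Let $Y\subseteq[1\dd n]$ be an inclusion-minimal set that intersects the window of every active position. Its elements are the \emph{samples}. By minimality, each $y\in Y$ is the only sample in the window of some active position. We may therefore define
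\[
g_y\coloneqq\max\{b_i-a_i: i\text{ active},\ y\in W_i\},\qquad
k_y\coloneqq\min\{y-i+1: i\text{ active},\ y\in W_i\}.
\]
We have $k_y\le M$ and, by \Cref{lem:closure}(2), $\sqrt w\le g_y\le w$.

\begin{lemma}\label{lem:samples}
Every window $W_i$, whether or not $i$ is active, contains at most two samples. Moreover, $\sum_{y\in Y}g_y\le4(n+1)$.
\end{lemma}
\begin{proof}
Suppose that $W_i$ contains samples $y<y'<y''$, and take an active $i'$ with $W_{i'}\cap Y=\{y'\}$. Then $a_{i'}>y\ge a_i$ and $b_{i'}<y''\le b_i$. By~\eqref{eq:mono}, the first inequality forces $i'>i$ and the second forces $i'<i$, a contradiction.

Now write the samples as $y_1<\cdots<y_{|Y|}$, and set $y_t=0$ for $t<1$ and $y_t=n+1$ for $t>|Y|$. A window that contains $y_t$ lies strictly between $y_{t-2}$ and $y_{t+2}$. Hence $g_{y_t}\le y_{t+2}-y_{t-2}$. Summing over $t$ counts each gap $y_{t+1}-y_t$ at most four times.
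\end{proof}

We can thus afford $\cO(g_y\log\sigma)$ bits for each sample $y$. This covers a constant number of $\cO(\log\log n)$-bit fields, because
\begin{equation}\label{eq:budget}
g_y\log\sigma\ge\sqrt w\log\sigma\ge\sqrt{\log n}.
\end{equation}

\subsection{Storing the Samples}

Let $K_y\coloneqq T[y-k_y+1\dd y]$. This string equals $T[i\dd y]$ for some $i$ with $a_i\le y$, so it is rare, and $\occ(K_y)\le k_y\le M$. Let $r_y\in[1\dd M]$ be the rank of $y-k_y+1$ in $\Occ_T(K_y)$. The \emph{name} of $y$ is the triple
\[
\bigl(k_y,\ \fp(K_y),\ r_y\bigr).
\]
A name has $\cO(\log n)$ bits, and distinct samples have distinct names by \Cref{lem:fp}.

\begin{lemma}\label{lem:names}
With $\cO(n\log\sigma)$ bits, we can compute any sample $y$ from its name and $g_y$ in $\cO(w/g_y)$ time.
\end{lemma}
\begin{proof}
For $c\in[0\dd\lfloor\log w\rfloor]$, let $Y_c$ be the set of samples with $2^c\le g_y<2^{c+1}$, and let $N_c\coloneqq|Y_c|$. By \Cref{lem:samples}, $\sum_c2^cN_c=\cO(n)$. For each non-empty $Y_c$, store its elements in increasing order using \Cref{lem:known}\ref{it:ef}. As $N_c=\cO(n/2^c)$, this takes $\cO((c+1)n/2^c)$ bits, which sums to $\cO(n)$. Store the pairs $(k_y,r_y)$ in an array in the same order. By~\eqref{eq:budget}, these arrays take $\cO(n\log\sigma)$ bits in total.

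Given $x$, we can now find the $x$-th sample of $Y_c$ and, by \Cref{lem:fp}, its name in $\cO(1)$ time. Apply \Cref{lem:invert} to these names with $t\coloneqq\lceil w/2^c\rceil$. Since $(\log n)/t\le2^c\log\sigma$, the space is $\cO(2^cN_c\log\sigma+\log n)$ bits, which sums to $\cO(n\log\sigma)$. At query time, $g_y$ determines $c$. We recover $x$, and then $y$, in $\cO(t)=\cO(w/g_y)$ time.
\end{proof}

The \emph{record} of a sample $y$ consists of $g_y$, $k_y$, $r_y$, and the \emph{continuation} $T[y+1\dd\min\{n,y+g_y\}]$. It contains neither $y$ nor $\fp(K_y)$. By~\eqref{eq:budget}, it takes $\cO(g_y\log\sigma)$ bits, and hence $\cO(1)$ words. We keep the records in a variable-length array, ordered by the rank of $T[1\dd y]$ among the prefixes of $T$, and we mark these ranks in a bit vector of length $n$. The space is $\cO(n\log\sigma)$ bits by \Cref{lem:samples}. Given the prefix range of a string $X$, two rank queries delimit the records of all samples $y$ such that $T[1\dd y]$ ends with $X$.

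\subsection{Patterns of Length at Most $M$}

Let $P$ be locatable, with $m\le M$. In $\cO(m)$ time, we apply \Cref{lem:search}, pack $P$ into words, and prepare its fingerprints. We also find the length $h$ of its shortest rare prefix and the length $e$ of its shortest locatable prefix. Put $P'\coloneqq P[1\dd e]$ and $g\coloneqq e-h$.

\paragraph{Case 1: $g<\sqrt w$.} By \Cref{lem:closure}(2), $\occ(P)\le\occ(P')<\sqrt w$. We read $\Occ_T(P)$ from the suffix range of $P$ using \Cref{lem:known}\ref{it:csa}, in $\cO(w)$ time.

\paragraph{Case 2: $g\ge\sqrt w$.} Every $i\in\Occ_T(P')$ has $a_i=i+h-1$ and $b_i=i+e-1$, and so it is active. We proceed in four steps.
\begin{enumerate}
\item \textbf{Enumerate.} A \emph{candidate} is a pair $(\ell,y)\in[h\dd e]\times Y$ such that $T[1\dd y]$ ends with $P[1\dd\ell]$. The prefix ranges let us list, for each candidate, the value $\ell$ and the record of $y$.

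We claim that there are at most $2h$ candidates. For a candidate $(\ell,y)$, put $i\coloneqq y-\ell+1$, so that $T[i\dd y]=P[1\dd\ell]$. This string is rare, and none of its proper prefixes is locatable. Hence $a_i\le y\le b_i$. Moreover, $i$ is one of the at most $h$ occurrences of the rare string $P[1\dd h]$. By \Cref{lem:samples}, each such $i$ gives at most two candidates, which proves the claim. This step therefore takes $\cO(m)$ time.

\item \textbf{Filter.} A candidate \emph{survives} if $g_y\ge g$ and its continuation starts with $P[\ell+1\dd e]$. As $e-\ell\le w$, the test takes $\cO(1)$ time.

For a survivor, $i=y-\ell+1$ is an occurrence of $P'$ with $y\in W_i$. Hence there are at most $2\occ(P')$ survivors. Conversely, let $i\in\Occ_T(P')$. As $i$ is active, $W_i$ contains a sample $y$, and $g_y\ge b_i-a_i=g$. The continuation of $y$ then extends at least to position $b_i$, so $(y-i+1,y)$ is a surviving candidate.

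\item \textbf{Invert.} For a survivor, $i=y-\ell+1$ is active and $y\in W_i$, so $k_y\le\ell$. It follows that $K_y=P[\ell-k_y+1\dd\ell]$. We compute $\fp(K_y)$ from the pattern, which together with the record gives the name of $y$. \Cref{lem:names} then returns $y$, and thus $i$, in $\cO(w/g_y)=\cO(w/g)$ time.

This step produces all of $\Occ_T(P')$ in $\cO(\occ(P')\cdot w/g)$ time. If $g=w$, this is $\cO(m)$, because $\occ(P')\le h$. If $g<w$, it is $\cO(w)$, because $\occ(P')\le g$ by \Cref{lem:closure}(2).

\item \textbf{Verify.} We keep $i$ if $i+m-1\le n$ and $\fp(T[i\dd i+m-1])=\fp(P)$. The test takes $\cO(1)$ time, and it is exact because $P$ is a substring of length at most $M$.
\end{enumerate}

In both cases we now have a list of at most $2m\le2M$ positions whose distinct elements are $\Occ_T(P)$. We sort it and remove duplicates in linear time using \Cref{lem:known}\ref{it:fusion}. The total time is $\cO(m+w)$.

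\subsection{Patterns of Length Greater Than $M$}\label{sec:long}

Here we use the known reduction to range reporting on regularly sampled positions~\cite{GV05,CHSTV15}, arranged so that the output is sorted. Let $\Delta\coloneqq\lceil\log n\rceil^2$. For each positive multiple $y<n$ of $\Delta$, create a point with label $y$. Its coordinates are the rank of $T[1\dd y]$ among the prefixes and the rank of $T[y+1\dd n]$ among the suffixes. Build a balanced binary search tree on the first coordinates. Each node lists the points of its subtree by second coordinate, and holds the structure of \Cref{lem:known}\ref{it:sorted} for their labels. The space is $\cO((n/\Delta)\log n)$ words, that is, $\cO(n)$ bits.

Let $m>M$. For each occurrence $i$ of $P$, exactly one $\delta\in[1\dd\Delta]$ makes $y=i+\delta-1$ a multiple of $\Delta$, and $y<n$ since $\delta<m$. The occurrences with a given $\delta$ correspond to the points in the rectangle
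\[
(\text{prefix range of }P[1\dd\delta])\times(\text{suffix range of }P[\delta+1\dd m]).
\]
\Cref{lem:search} supplies all $\Delta$ rectangles. Each splits into $\cO(\log n)$ subarrays of the node lists, which we find by binary search. This takes $\cO(\Delta\log^2n)=\cO(m)$ time in total.

We report the labels in each subarray in sorted order and subtract $\delta-1$ from them. This partitions $\Occ_T(P)$ into $\cO(\log^3n)$ sorted lists. We merge them in $\cO(1)$ time per element by keeping the head of each list, tagged with the index of the list, in the set of \Cref{lem:known}\ref{it:fusion}. A locatable pattern is rare, so $\occ(P)\le m$ and the total time is $\cO(m)$. This proves \Cref{thm:locate}.

\section{An $\cO(n\log\sigma+n\log^2(\lambda/\tau))$-bit and $\cO(\tau|P|)$-time Solution}\label{sec:upper}

Let $\rho\coloneqq\lceil\lambda/\tau\rceil$. We store $\phi_T(X)$ for the substrings $X$ of the following two types, which may overlap.
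\begin{description}
\item[Type 1:] $|X|\le\rho\cdot\occ(X)$.
\item[Type 2:] $X$ is rare but not locatable.
\end{description}
Call these substrings \emph{stored}. A substring that is not rare has Type 1. Thus $X$ is stored if and only if it has Type 1 or is not locatable. Both of these properties pass to non-empty prefixes, the second by \Cref{lem:closure}(1).

\begin{lemma}\label{lem:store}
With $\cO(n+n\log^2\rho)$ bits in addition to the structure of \Cref{lem:search}, we can return $\phi_T(P)$ in $\cO(m)$ time for every stored substring $P$.
\end{lemma}
\begin{proof}
The \emph{level} of a substring $X$ is $\lfloor\log\occ(X)\rfloor$, and its \emph{head} is its shortest non-empty prefix of the same level. The substrings with a common head form a \emph{chain}. Of any two members of a chain of level $j$, one is a prefix of the other. Otherwise their sets of occurrences would be disjoint, and the head would occur at least $2^{j+1}$ times. Hence a chain is a sequence of one-letter extensions of its head, and its stored members form an initial part of this sequence.

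\emph{Representation.} Consider a chain of level $j$ with $L\ge1$ stored members, and let $R\coloneqq2^{j+1}$. By Conditions 1 and 2, their $\phi_T$-values form a non-increasing sequence in $[0\dd R)$, which we encode by \Cref{lem:code}.

Of two distinct heads of level $j$, neither is a prefix of the other. Their suffix ranges are thus disjoint, and each contains a multiple of $2^j$. If the smallest such multiple for a head is $q2^j$, we assign its chain the \emph{slot} $(j,q)$. Distinct chains get distinct slots, and there are $\sum_j\lfloor n/2^j\rfloor\le2n$ slots. We keep the codes in a variable-length array indexed by slots, together with the starting index of each level.

\emph{Query.} The counts $\occ(P[1\dd\ell])$ give the level of $P$ and its head $Q$. Applying \Cref{lem:search} to $Q$ gives its suffix range, and hence the slot. We decode element $m-|Q|+1$ of the code in that slot. All of this takes $\cO(m)$ time.

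\emph{Space.} It remains to bound the total length of the codes. For a position $i$ and $t\in\{1,2\}$, let $\mathcal A_{i,t}$ be the set of prefixes of $T[i\dd n]$ of Type $t$. Let $L_{i,t,j}$ be the number of those that have level $j$.

Distribute the length of the code of a level-$j$ chain evenly over the occurrences of its longest stored member. There are at least $2^j$ such occurrences. If $i$ is one of them, then all stored members of the chain are prefixes of $T[i\dd n]$, so their number is at most $L_{i,1,j}+L_{i,2,j}$. Also, $i$ is charged by at most one chain per level. By \Cref{lem:code} and the subadditivity of $f$, the total charge to $i$ is at most
\begin{equation}\label{eq:charge}
12\sum_{t\in\{1,2\}}\ \sum_{j\ge0}f\bigl(L_{i,t,j}/2^{j+1}\bigr).
\end{equation}

Fix $t$ with $\mathcal A_{i,t}\ne\emptyset$, and let $X$ be the longest member of $\mathcal A_{i,t}$. We claim that $|\mathcal A_{i,t}|\le\rho\cdot\occ(X)$. For $t=1$, we have $|\mathcal A_{i,1}|\le|X|\le\rho\cdot\occ(X)$. For $t=2$, let $h$ be the length of the shortest rare prefix of $X$. As $X$ is not locatable, $|X|-h<\occ(X)$, and so $|\mathcal A_{i,2}|\le|X|-h+1\le\occ(X)$.

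Let $j^*$ be the level of $X$. Then $L_{i,t,j}=0$ for $j<j^*$, and the claim gives $L_{i,t,j}\le\rho2^{j^*+1}$ for all $j$. The inner sum in~\eqref{eq:charge} is therefore at most $\sum_{d\ge0}f(\rho/2^d)$. By~\eqref{eq:sum}, each of the $n$ positions is charged $\cO(1+\log^2\rho)$ bits.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
We keep the structures of \Cref{thm:locate} and \Cref{lem:store}. We also keep a table of the answers for the at most $2\sqrt n$ strings of length at most $\frac12\log_\sigma n$. The space is $\cO(n\log\sigma+n\log^2(\lambda/\tau))$ bits.

If $m\le\frac12\log_\sigma n$, we use the table. Otherwise $w\le2m$. We apply \Cref{lem:search} and return $0$ if $P$ does not occur. If it does, we decide in $\cO(m)$ time which of the following cases holds.
\begin{itemize}
\item \textbf{Lookup Case:} $P$ is stored. \Cref{lem:store} returns $\phi_T(P)$ in $\cO(m)$ time.
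\item \textbf{Reporting Case:} $P$ is not stored. Then $P$ is locatable and $\occ(P)<m/\rho$. \Cref{thm:locate} produces the sorted list $\Occ_T(P)$ in $\cO(m+w)=\cO(m)$ time. One call to the evaluator returns $\phi_T(P)$ in $\cO(m+\lambda m/\rho)=\cO(\tau m)$ time.\qedhere
\end{itemize}
\end{proof}

\section{An $\Omega(n\log\sigma+n\log^2(\lambda/\tau))$-bit Lower Bound}\label{sec:lower}

A \emph{black-box solution} consists of two deterministic algorithms, which may depend on $n,\sigma,\lambda,\tau$ but not on the text or the evaluator. The first receives $T$ and an evaluator, has unlimited resources, and outputs a bit string, the index. The second receives the index and $P$. It must output $\phi_T(P)$ whenever Conditions 1 and 2 hold. It may call the evaluator on any string and any list of positions, and a call with a list of length $x$ costs $\lambda x$. Everything else is free, including reading $P$ and the index.

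Charging for calls is necessary for a bound of this kind. With $\tau=\lambda$, our index has $\cO(n\log\sigma)$ bits and spends $\cO(m)$ time outside a single call to the evaluator. A lower bound that counts only accesses to the index therefore cannot exceed $\cO(n\log\sigma)$ bits at query time $\cO(m)$.

\begin{proof}[Proof of \Cref{thm:lower}]
First take the evaluator that returns the length of its list. The only pattern of length $n$ with a non-zero answer is $T$ itself. The $\sigma^n$ texts thus have distinct indexes, and $\Omega(n\log\sigma)$ bits are needed.

Now suppose that every query costs at most $C\tau m$, for a constant $C$, and put $\rho\coloneqq\min\{\lambda/(C\tau),n^{1/3}\}$. If $\rho<16$, then $n\log^2(\lambda/\tau)=\cO(n)$ and we are done. Otherwise, set
\[
k\coloneqq\lfloor\log_{16}\rho\rfloor\ge1,\qquad s\coloneqq2\lceil\log n\rceil,\qquad B\coloneqq4^ks,\qquad\Lambda\coloneqq s2^k(2k+1)B,\qquad U\coloneqq\lfloor n/\Lambda\rfloor .
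\]
As $\lambda/\tau\le n$, we have $k=\Omega(\log(\lambda/\tau))$. As $2k+1<4^k$, we have $\Lambda\le s^232^k\le s^2n^{5/12}\le n$, and so $U\ge n/(2\Lambda)$. We construct one binary text and $2^{\Omega(nk^2)}$ evaluators that require distinct indexes.

\emph{The text.} Take a binary de Bruijn string of length at least $n$, in which all fragments of length $\lceil\log n\rceil$ are distinct. Cut from it disjoint blocks $A_1,\ldots,A_U$, each of length $(k+1)B$. For $x=x_1\cdots x_k\in\{0,1\}^k$, let $\hat x\coloneqq x_1^B\cdots x_k^B$ be $x$ with every bit repeated $B$ times. The text $T$ is the concatenation of $s$ copies of $A_u\hat x$ for every $u\in[1\dd U]$ and $x\in\{0,1\}^k$. It has length $U\Lambda$, and we pad it with zeros to length $n$.

A \emph{stem} is a suffix of some $A_u$ of length greater than $B$. Stems start at distinct positions of the de Bruijn string and are longer than $\lceil\log n\rceil$. Hence there are $UkB$ of them, and none is a prefix of another. Let $\mathcal P$ be the set of non-empty prefixes of the strings $H\hat x$, over all stems $H$ and all $x$.

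For a stem $H$, a \emph{depth} $d\in[1\dd k]$, and bits $x_1,\ldots,x_d$, the $B$ strings
\[
H\,x_1^B\cdots x_{d-1}^B\,x_d^{\,t},\qquad t\in[1\dd B],
\]
form a \emph{segment}. The segments partition the members of $\mathcal P$ that are not prefixes of stems. A prefix of a stem occurs at least $s2^k$ times in $T$, and a member of a segment of depth $d$ occurs at least $s2^{k-d}\ge s$ times.

\emph{The functions.} Let $r_d\coloneqq s2^{k-d-1}$, which is an integer for $d\le k$. Let $\mathcal F$ be the family of all functions $F$ on non-empty strings such that:
\begin{itemize}
\item $F$ equals $s2^k$ on the prefixes of stems, and $0$ outside $\mathcal P$;
\item along each segment of depth $d$, the values of $F$ form a non-increasing sequence in $[r_d\dd2r_d]$.
\end{itemize}
Since $2r_1\le s2^k$ and $2r_{d+1}=r_d$, and since $\mathcal P$ is closed under non-empty prefixes, every $F\in\mathcal F$ satisfies Condition 2. The occurrence counts above give $F(Q)\le\occ(Q)$ for all $Q$.

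Let the evaluator $E_F$, given a string $Q$ and a list of length $z$, return $\min\{F(Q),z\}$ if $z\ge s$, and $0$ otherwise. On every text, $E_F$ defines a monotone function that is bounded by the number of occurrences. On our text $T$, this function is $F$.

A segment of depth $d$ admits $\binom{B+r_d}{r_d}\ge(B/r_d)^{r_d}\ge2^{kr_d}$ sequences, and the choices for different segments are independent. Each stem has $2^d$ segments of depth $d$, so
\[
\log|\mathcal F|\ \ge\ UkB\sum_{d=1}^k2^dkr_d\ =\ UBs2^{k-1}k^3\ =\ \frac{U\Lambda k^3}{2(2k+1)}\ \ge\ \frac{nk^2}{12}.
\]

\emph{The evaluator does not help.} Every $P\in\mathcal P$ has length $m\le(2k+1)B<16^ks\le\rho s$. A query for $P$ thus costs at most $C\tau m<\lambda s$. All its calls therefore have lists shorter than $s$, and they return $0$ whatever $F$ is. Consequently, two members of $\mathcal F$ with the same index receive the same answers on all of $\mathcal P$, and so they are equal. Some index must then have at least $\log|\mathcal F|-1=\Omega(n\log^2(\lambda/\tau))$ bits.
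\end{proof}

\Cref{thm:lower} allows $\tau<1$. On a constant alphabet, it thus shows that no $\cO(n)$-bit black-box solution answers queries in $\tau m$ time with $\tau=o(1)$, even if $\lambda=1$ and the pattern is given in packed form.

\section{Applications}\label{sec:apps}

Pissis and Thankachan~\cite{PT26} observed that the three functions below are monotone. We recall why, and we check that each has an evaluator with $\lambda=1$. In each case, the count is clearly at most $\occ(P)$. The previous bounds are as follows.

\begin{proposition}[\cite{PT26}]
Each of the problems NOC, COC (with $\alpha=1$), and POC defined below can be solved with $\cO(n\log\sigma+n(\log\log n)^2)$ bits and $\cO(m)$ query time, or with $\cO(n\log\sigma)$ bits and $\cO(m\log_\sigma^\epsilon n)$ query time.
\end{proposition}

\subsection{Counting Non-Overlapping Occurrences}

\defDSproblem{Non-Overlapping Occurrences Counting (NOC)}{A text $T\in[0\dd\sigma)^n$.}{For $P$ of length $m$, the maximum size of a subset of $\Occ_T(P)$ whose elements are pairwise at least $m$ apart.}

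\begin{theorem}
NOC can be solved with $\cO(n\log\sigma)$ bits and $\cO(m)$ query time.
\end{theorem}
\begin{proof}
Scan the sorted occurrences, selecting the first one and then each one that is at least $m$ beyond the last selected. This is the greedy algorithm for interval scheduling, so it is optimal, and $\lambda=1$. A set that is feasible for $P$ is feasible for each prefix of $P$, which gives Condition 2. Apply \Cref{thm:main}(1).
\end{proof}

\subsection{Counting Consecutive Occurrences}

We treat the two-sided version, for which Bals et al.~\cite{BCLPV26} obtained $\cO(m)$ time with $\cO(n\log n)$ bits.

\defDSproblem{Consecutive Occurrences Counting (COC)}{A text $T\in[0\dd\sigma)^n$ and integers $1\le\alpha\le\beta$.}{For $P$ of length $m$, the number of pairs $i<j$ that are adjacent in the sorted list $\Occ_T(P)$ and satisfy $\alpha\le j-i\le\beta$.}

\begin{theorem}
COC can be solved with $\cO(n\log\sigma)$ bits and $\cO(m)$ query time.
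\end{theorem}
\begin{proof}
For $d\ge0$, let $\phi^d_T(P)$ be the number of $i\in\Occ_T(P)$ such that $P$ also occurs at a position in $[i+1\dd i+d]$. One scan of the sorted list computes it, so $\lambda=1$. A position counted for $P$ is counted for each prefix of $P$, which gives Condition 2. The answer is $\phi^\beta_T(P)-\phi^{\alpha-1}_T(P)$, so we apply \Cref{thm:main}(1) twice.
\end{proof}

\subsection{Counting Property-Restricted Occurrences}

\defDSproblem{Property-Restricted Occurrences Counting (POC)}{A text $T\in[0\dd\sigma)^n$ and a non-decreasing array $\pi[1\dd n]$ with $\pi[i]\in[i-1\dd n]$.}{For $P$ of length $m$, the number of $i\in\Occ_T(P)$ with $i+m-1\le\pi[i]$.}

\begin{theorem}
POC can be solved with $\cO(n\log\sigma)$ bits and $\cO(m)$ query time.
\end{theorem}
\begin{proof}
Store $\pi$ in $\cO(n)$ bits using \Cref{lem:known}\ref{it:ef}. The evaluator then tests each occurrence in $\cO(1)$ time, so $\lambda=1$. A position counted for $P$ is counted for each prefix of $P$, which gives Condition 2. Apply \Cref{thm:main}(1).
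\end{proof}

\begin{thebibliography}{BCLPV26}
\small

\bibitem[ACIKZ08]{ACIKZ08} A.~Amir, E.~Chencinski, C.~S. Iliopoulos, T.~Kopelowitz, and H.~Zhang. Property matching and weighted matching. \emph{Theor. Comput. Sci.}, 395, 2008.

\bibitem[AP96]{AP96} A.~Apostolico and F.~P. Preparata. Data structures and algorithms for the string statistics problem. \emph{Algorithmica}, 15(5), 1996.

\bibitem[BBM26]{BBM26} J.~Bibbens, L.~Borevitz, and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. In \emph{STOC}, 2026. arXiv:2604.01307.

\bibitem[BCKM20]{BCKM20} D.~Belazzougui, F.~Cunial, J.~K\"arkk\"ainen, and V.~M\"akinen. Linear-time string indexing and analysis in small space. \emph{ACM Trans. Algorithms}, 16(2), 2020.

\bibitem[BCLPV26]{BCLPV26} B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek. Text indexing: From reporting to counting. In \emph{ESA}, 2026. arXiv:2607.24043.

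\bibitem[BFGL09]{BFGL09} G.~S. Brodal, R.~Fagerberg, M.~Greve, and A.~L\'opez-Ortiz. Online sorted range reporting. In \emph{ISAAC}, 2009.

\bibitem[BKLPR20]{BKLPR20} C.~Barton, T.~Kociumaka, C.~Liu, S.~P. Pissis, and J.~Radoszewski. Indexing weighted sequences: Neat and efficient. \emph{Inf. Comput.}, 270, 2020.

\bibitem[BL\"OP02]{BLOP02} G.~S. Brodal, R.~B. Lyngs{\o}, A.~\"Ostlin, and C.~N.~S. Pedersen. Solving the string statistics problem in time $O(n\log n)$. In \emph{ICALP}, 2002.

\bibitem[BN14]{BN14} D.~Belazzougui and G.~Navarro. Alphabet-independent compressed text indexing. \emph{ACM Trans. Algorithms}, 10(4), 2014.

\bibitem[CHSTV15]{CHSTV15} Y.-F. Chien, W.-K. Hon, R.~Shah, S.~V. Thankachan, and J.~S. Vitter. Geometric BWT: Compressed text indexing via sparse suffixes and range searching. \emph{Algorithmica}, 71(2), 2015.

\bibitem[CK19]{CK19} H.~Corrigan-Gibbs and D.~Kogan. The function-inversion problem: Barriers and opportunities. In \emph{TCC}, 2019.

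\bibitem[Cla96]{Cla96} D.~R. Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

\bibitem[Eli74]{Eli74} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{J. ACM}, 21(2), 1974.

\bibitem[Eli75]{Eli75} P.~Elias. Universal codeword sets and representations of the integers. \emph{IEEE Trans. Inf. Theory}, 21(2), 1975.

\bibitem[Fan71]{Fan71} R.~M. Fano. On the number of bits required to implement an associative memory. Memorandum 61, Computer Structures Group, MIT, 1971.

\bibitem[FM05]{FM05} P.~Ferragina and G.~Manzini. Indexing compressed text. \emph{J. ACM}, 52(4), 2005.

\bibitem[GV05]{GV05} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 35(2), 2005.

\bibitem[Han04]{Han04} Y.~Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. \emph{J. Algorithms}, 50(1), 2004.

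\bibitem[Hel80]{Hel80} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inf. Theory}, 26(4), 1980.

\bibitem[HT01]{HT01} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in nearly minimal space. In \emph{STACS}, 2001.

\bibitem[Jac89]{Jac89} G.~Jacobson. Space-efficient static trees and graphs. In \emph{FOCS}, 1989.

\bibitem[KK26a]{KK26a} D.~Kempa and T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.

\bibitem[KK26b]{KK26b} D.~Kempa and T.~Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.

\bibitem[KR87]{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.

\bibitem[MRRR12]{MRRR12} J.~I. Munro, R.~Raman, V.~Raman, and S.~S. Rao. Succinct representations of permutations and functions. \emph{Theor. Comput. Sci.}, 438, 2012.

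\bibitem[NT16]{NT16} G.~Navarro and S.~V. Thankachan. Reporting consecutive substring occurrences under bounded gap constraints. \emph{Theor. Comput. Sci.}, 638, 2016.

\bibitem[PT14]{PT14} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{FOCS}, 2014.

\bibitem[PT26]{PT26} S.~P. Pissis and S.~V. Thankachan. Space-efficient text indexing for advanced counting queries. arXiv:2611.27432, 2026.

\bibitem[Tha26]{Tha26} S.~V. Thankachan. Compressed inverse suffix arrays. In \emph{FOCS}, 2026. arXiv:2607.17287.

\bibitem[Wei73]{Wei73} P.~Weiner. Linear pattern matching algorithms. In \emph{14th Annual Symposium on Switching and Automata Theory}, 1973.

\end{thebibliography}

\end{document}
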